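\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\tG}{\widetilde G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\ol}{\overline}

\title{\bfseries Weil's Theorem for Multivalued Laws}
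\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Weil, an associative birational law on an irreducible variety comes from an algebraic group, although no unit is assumed. We extend this theorem to \(n\)-valued laws in any dimension, over an algebraically closed field of characteristic zero. Every nondegenerate associative \(n\)-valued law is the pullback of a law on a quotient \(G/F\) of a connected algebraic group by a finite group of affine transformations. All branches of the latter law are obtained from the product of \(G\) by isogenies and translations. If the original law is a single algebraic function, then the law on \(G/F\) is the product of orbits, up to repetition of values. In particular, such a law on a curve is commutative. As an application, we show that generic tensor products over any finitely generated prime PI Hopf algebra are governed by a linear algebraic group.
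\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In 1826 Abel solved the equation of associativity for a symmetric function of two variables. By differentiating the equation he found a coordinate in which the function becomes addition \cite{Abel}. The algebraic counterpart of this result, in every dimension, is due to Weil \cite{Weil}. Let \((x,y)\mapsto xy\) be an associative rational law on an irreducible variety \(X\), and suppose that the maps
\[
 (x,y)\longmapsto(x,xy),\qquad (x,y)\longmapsto(xy,y)
\]
are birational. Then \(X\) is birationally isomorphic to a connected algebraic group, and the law is its multiplication. Neither Abel nor Weil assumes that the law has a unit.

An algebraic function is usually multivalued. We therefore consider rational maps
\[
 X\times X\dashrightarrow\Sym^n(X),\qquad x*y=[z_1,\dots,z_n],
\]
and call them \emph{\(n\)-valued laws}. A law is \emph{associative} if the \(n^2\) values of \((x*y)*z\) and of \(x*(y*z)\) agree, with multiplicities. It is \emph{nondegenerate} if, for generic \(x,y\) and each \(z\in x*y\), any two of \(x,y,z\) determine the third up to finitely many choices. This is the multivalued form of Weil's condition. A law is \emph{irreducible} if its values are the branches of a single algebraic function. The problem of Abel and Weil now reads as follows: \emph{describe all nondegenerate associative \(n\)-valued laws.}

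The theory of multivalued groups, begun by Buchstaber and Novikov \cite{BN}, deals with laws that have a \emph{strong unit}, that is, a point \(e\) with \(e*x=x*e=[x,\dots,x]\). Its basic examples are the coset and double coset groups \cite{Bu06}. Formal laws in one variable were classified by Buchstaber for \(n=2\) \cite{Bu75} and by Kholodov for \(n=3\) \cite{Kh}. Kornev classified them for all \(n\) over \(\mathbb Q\)-algebras without zero divisors, and proved that an associative law on \(\mathbb P^1\) with a strong unit is commutative \cite[Theorems~1.1 and~1.3]{Ko}. Algebraic laws with a strong unit are also studied in \cite{BGV,BK}. The formal theory works with Taylor expansions at the unit, so it does not apply when the unit is absent.

Two results are available without a unit, and both concern individual branches. Hrushovski's group configuration theorem, recalled as Theorem~\ref{thm:configuration}, relates each branch to an algebraic group by three unspecified finite correspondences. In dimension one, Beloshapka showed that an analytic function which is associative on some choice of branches is conjugate to addition by branches of one multivalued coordinate \cite[Theorem~3.1]{Be}. As he points out, this does not settle associativity for all branches together \cite[Remark~3.2]{Be}. What remains is to find which collections of branches can occur, and with which multiplicities.

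Two constructions enter the answer. The first is the \emph{pullback}. If \(\pi:X\dashrightarrow Y\) is dominant of finite degree and \(\circ\) is a law on \(Y\), let \(x*y\) consist of all preimages of all values of \(\pi(x)\circ\pi(y)\). For polynomial maps of the line this construction appears in \cite[Proposition~6.3]{Ko}.

The second extends Buchstaber's coset construction. An \emph{affine transformation} of a connected algebraic group \(G\) is a map \(u\mapsto c\,\alpha(u)\), with \(c\in G\) and \(\alpha\in\Aut G\). Let \(F\) be a finite group of affine transformations, and write \(\ol u\) for the image of \(u\) in \(G/F\). The \emph{product of orbits}
\begin{equation}\label{eq:orbit}
 \ol u\circ\ol v=\bigl[\,\ol{f(u)\,g(v)}\ \big|\ f,g\in F\,\bigr]
\end{equation}
is associative even when \(F\) does not fix the identity of \(G\). For instance, the additive group with the reflection \(u\mapsto2-u\) gives, in the coordinate \(x=(u-1)^2\), the law
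\[
 x\circ y=\bigl[(\sqrt x\pm\sqrt y\pm1)^2\bigr].
\]
It is four-valued and irreducible, and it has no strong unit.

From now on \(k\) is an algebraically closed field of characteristic zero, and \(X\) is an irreducible variety over \(k\) of dimension \(d\ge1\).

\begin{theorem}[Structure of associative \(n\)-valued laws]\label{thm:structure}
Let \(*\) be a nondegenerate associative \(n\)-valued law on \(X\). There exist a connected algebraic group \(G\), a finite group \(F\) of affine transformations of \(G\), and a dominant rational map
\[
 \pi:X\dashrightarrow G/F
\]
of finite degree \(e\) dividing \(n\), with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The law \(*\) is the pullback along \(\pi\) of an associative \((n/e)\)-valued law \(\circ\) on \(G/F\).
\item There are a connected algebraic group \(G'\), isogenies \(p,\alpha_j,\beta_j:G'\to G\), and points \(c_j\in G(k)\) such that, for generic \(u,v\in G'\),
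\begin{equation}\label{eq:affine-law}
 \ol{p(u)}\circ\ol{p(v)}
 =\bigl[\,\ol{\alpha_j(u)\,c_j\,\beta_j(v)}\ \big|\ j=1,\dots,n/e\,\bigr].
\end{equation}
\end{enumerate}
The law determines \(G\) up to isogeny.
\end{theorem}

Call two laws \emph{proportional} if their multiplicities differ by a constant factor. For a single algebraic function the two constructions above give the whole answer.

\begin{theorem}[Classification of associative algebraic functions]\label{thm:irreducible}
An irreducible nondegenerate law on \(X\) is associative if and only if it is proportional to the pullback of a product of orbits \eqref{eq:orbit} along a dominant rational map \(X\dashrightarrow G/F\) of finite degree.
\end{theorem}

The proof starts from the group that Hrushovski's theorem attaches to a branch. Its infinitesimal left and right translations give two Lie algebras of multivalued vector fields on \(X\), each the centralizer of the other. Differentiating associativity, as Abel did, we show that these algebras are the same for all branches. Consequently the monodromy of the group coordinate is affine, and this produces \(F\) and \(\pi\). The ramification of the two inputs cannot account for any ramification of the output over \(G\). This forces the multiplicities to be constant on the fibres of \(\pi\).

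In dimension one we obtain an explicit list.

\begin{corollary}[Abel's theorem for algebraic functions]\label{cor:curves}
Every irreducible nondegenerate associative law on a curve \(X\) is commutative. It is proportional to the pullback, along a nonconstant rational map \(X\dashrightarrow G/\langle\zeta\rangle\), of the law
\begin{equation}\label{eq:curves}
 \ol u\circ\ol v=\bigl[\,\ol{\zeta^iu+\zeta^jv+c}\ \big|\ 0\le i,j<m\,\bigr].
\end{equation}
Here \(G\) is the additive group, the multiplicative group or an elliptic curve, written additively, \(\zeta\) is an automorphism of \(G\) of finite order \(m\), and \(c\in G(k)\).
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:irreducible}; then \(\dim G=1\). Dividing \(G\) by the translations contained in \(F\) replaces \eqref{eq:orbit} by a proportional law. After this \(F\) embeds in \(\Aut G\), which acts faithfully on the one-dimensional Lie algebra of \(G\). So \(F\) is cyclic. If \(F\) is trivial, take \(c=0\). Otherwise the linear part \(\zeta\) of a generator has \(1-\zeta\) surjective, and the generator has a fixed point \(c\). In the coordinate \(u-c\), formula \eqref{eq:orbit} becomes \eqref{eq:curves}, which is symmetric in \(u\) and \(v\).
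\end{proof}

Kornev's law \([x+y,x-y]\) is associative and noncommutative \cite[\S1]{Ko}, so irreducibility is needed here. Reducible laws admit no comparably short list: every finite-dimensional associative \(\mathbb Q\)-algebra can be built into a law \eqref{eq:affine-law} on the affine line (Proposition~\ref{prop:wild}).

Laws without a unit arise naturally in representation theory. Let \(H\) be a finitely generated prime Hopf algebra satisfying a polynomial identity, of PI degree \(n\). Its generic simple modules \(V_x\) have dimension \(n\) and are parametrized by an irreducible variety \(X\). For \(n>1\) the trivial module is not one of them. De Concini, Procesi, Reshetikhin and Rosso decomposed \(V_x\otimes V_y\) for Cayley--Hamilton Hopf algebras, a class which contains the quantum groups at roots of unity \cite{DPRR}. They use a central Hopf subalgebra over which \(H\) is finite. A PI Hopf algebra need not have such a subalgebra \cite{GL}. Theorem~\ref{thm:structure} supplies a group without it.

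\begin{theorem}[Generic tensor products over PI Hopf algebras]\label{thm:hopf}
Let \(H\ne k\) be a finitely generated prime PI Hopf algebra over \(k\), with centre \(Z\) and PI degree \(n\). The composition factors of \(V_x\otimes V_y\) define a nondegenerate associative \(n\)-valued law on \(X\), and are therefore described by Theorem~\ref{thm:structure}. The group \(G\) is linear, the degree of \(\Frac Z\) over \(k(G)^F\) divides \(n\), and \(Z\) is integral over \(k[G]^F\).
\end{theorem}

Section~\ref{sec:definitions} sets up generic points and checks the two constructions. Section~\ref{sec:auxiliary} collects the facts about invariant vector fields and coverings that we need. Theorems~\ref{thm:structure} and~\ref{thm:irreducible} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:hopf} in Section~\ref{sec:hopf}. The last section is about reducible laws.

\section{Definitions and constructions}\label{sec:definitions}

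\subsection*{Generic points and laws}

Fix an algebraically closed field \(\Omega\) of infinite transcendence degree over \(k\). Points of varieties are \(\Omega\)-points. We write \(\acl(x,y,\dots)\) for the algebraic closure of \(k(x,y,\dots)\) in \(\Omega\). Points are \emph{independent} if their transcendence degrees over \(k\) add up. The group \(\Aut(\Omega/k)\) acts transitively on the generic points of an irreducible variety, and on its pairs of independent generic points.

In characteristic zero, an \(n\)-valued law is the same as an \(\Aut(\Omega/k)\)-equivariant rule which assigns an \(n\)-multiset \(x*y\) in \(X(\Omega)\) to each independent generic pair \((x,y)\). Its values are algebraic over \(k(x,y)\).

\begin{definition}\label{def:law}
A \emph{triple} of the law is a triple \((x,y,z)\) in which \(x,y\) are independent generic points and \(z\in x*y\). The law is \emph{nondegenerate} if any two members of any triple are independent and generic. A nondegenerate law is \emph{associative} if \((x*y)*z=x*(y*z)\) for independent generic \(x,y,z\). A law is \emph{irreducible} if all values of \(x*y\) are conjugate over \(k(x,y)\).
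\end{definition}

In a triple of a nondegenerate law, each member is algebraic over the other two. Values conjugate over \(k(x,y)\) always have the same multiplicity.

\subsection*{Pullbacks and products of orbits}

Let \(\pi:X\dashrightarrow Y\) be dominant of finite degree \(e\). Over a generic point \(w\in Y\) lie \(e\) generic points of \(X\); denote this set by \(\pi^{-1}[w]\). The pullback of a nondegenerate law \(\circ\) on \(Y\) is the nondegenerate law
\[
 x*y=\bigsqcup_{w\in\pi(x)\circ\pi(y)}\pi^{-1}[w].
\]
Either bracketing of a threefold product for \(*\) consists of \(e\) copies of the preimage of the same bracketing for \(\circ\). Hence \(*\) is associative if and only if \(\circ\) is.

We check the associativity of \eqref{eq:orbit} in a slightly more general form.

\begin{proposition}[Products of orbits]\label{prop:orbit}
Let \(F\) be a finite group of affine transformations of a connected algebraic group \(G\), and let \(C\) be a nonempty finite multiset in \(G(k)\). Then
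\begin{equation}\label{eq:sandwich}
 \ol u\circ\ol v=\bigl[\,\ol{f(u)\,c\,g(v)}\ \big|\ f,g\in F,\ c\in C\,\bigr]
\end{equation}
is a nondegenerate associative law on \(G/F\).
\end{proposition}

\begin{proof}
Nondegeneracy is clear. Let \(f\in F\) act on \(G\) by the automorphism \(u\mapsto f(1)^{-1}f(u)\), and form \(\Gamma=G\rtimes F\). Denote by \(b_f\) the copy of \(f\) in \(\Gamma\), and put \(a_f=f(1)b_f\). Then
\[
 a_fa_g=a_{fg},\qquad f(u)=a_f\,u\,b_f^{-1}.
\]
Thus \(A=\{a_f\}\) and \(B=\{b_f\}\) are complements to \(G\) in \(\Gamma\), and \(G/F=A\backslash\Gamma/B\).

Let \(e_A,e_B\) be the averaging idempotents of these subgroups in the rational group algebra of \(\Gamma(\Omega)\). The element \(e_Aue_B\) depends only on \(\ol u\), and distinct orbits give linearly independent elements. Since
\[
 u\,b_f^{-1}c\,a_g\,v=a_f^{-1}\cdot f(u)\,c\,g(v)\cdot b_g,
\]
the law \eqref{eq:sandwich} is a constant multiple of the product \((s,t)\mapsto s\bigl(\sum_{c\in C}c\bigr)t\) on the span of these elements. That product is associative.
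\end{proof}

So \eqref{eq:orbit} is the multiplication of double cosets with respect to two subgroups, which need not coincide.

\subsection*{The universal isogeny cover}

The isogenies \(G'\to G\) with \(G'\) connected form an inverse system. Let \(\tG\) be its limit, a pro-algebraic group over \(k\). Isogenous groups have isomorphic limits. The kernel of \(\tG\to G\) is a central profinite subgroup of \(\tG(k)\).

A point \(u\in\tG(\Omega)\) is a compatible system of points \(u_{G'}\), and \(k(u)\) denotes the union of the fields \(k(u_{G'})\). We call \(u\) generic if \(u_G\) is. In that case \(k(u)/k(u_G)\) is Galois, and its group is the kernel of \(\tG\to G\), acting by translations. Any two independent generic pairs in \(\tG\) are conjugate under \(\Aut(\Omega/k)\).

An \emph{affine isomorphism} \(\tG\to\tG_1\) is a map \(u\mapsto c\,\alpha(u)\), where \(\alpha\) is an isomorphism of pro-algebraic groups and \(c\in\tG_1(k)\). It does not change the field \(k(u)\). An \emph{affine operation} on \(\tG\) is a map
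\begin{equation}\label{eq:operation}
 m(u,v)=\alpha(u)\,c\,\beta(v),\qquad \alpha,\beta\in\Aut\tG,\quad c\in\tG(k).
\end{equation}
Composing an affine operation with affine transformations of the inputs and of the output gives an affine operation. Affine isomorphisms and operations are determined by their values at one generic point or independent generic pair.

\section{Auxiliary results for the classification}\label{sec:auxiliary}

\begin{definition}
A \emph{linearization} of a triple of points \((x,y,z)\) consists of a connected algebraic group \(G\) over \(k\) and independent generic points \(u,v\) of \(G\), or of \(\tG\), such that
\[
 \acl(u)=\acl(x),\qquad\acl(v)=\acl(y),\qquad\acl(uv)=\acl(z).
\]
\end{definition}

We use the following case of the group configuration theorem; see \cite[Theorem~5.4.5]{Pi} and, for this form, \cite[Theorem~3.1]{BB}.

\begin{theorem}[Hrushovski]\label{thm:configuration}
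Let \(x,y,z,p,q,w\) be finite tuples in \(\Omega\), each of transcendence degree \(d\) over \(k\). Call
\begin{equation}\label{eq:lines}
 (x,y,p),\qquad(y,z,q),\qquad(p,z,w),\qquad(x,q,w)
\end{equation}
the lines. Suppose that each member of a line is algebraic over the other two, and that any three of the six tuples which do not form a line are independent. Then \((x,y,p)\) has a linearization.
\end{theorem}

To compare linearizations we pass to vector fields. Let \(u\) be a generic point of \(G\) or \(\tG\), and let \(\fg\) be the Lie algebra of \(G\). The left and right Maurer--Cartan forms give two isomorphisms
\[
 \Der_k\acl(u)\longrightarrow\fg\otimes_k\acl(u),\qquad
 \delta\longmapsto u^{-1}\delta u,\qquad \delta\longmapsto\delta u\,u^{-1}.
\]
Let \(\cL(u)\) and \(\cR(u)\) be the respective preimages of \(\fg\). They are the Lie algebras of left-invariant and right-invariant vector fields. We call \(\cL(u)\) the \emph{frame} of \(u\). Affine isomorphisms preserve frames.

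Each of \(\cL(u)\) and \(\cR(u)\) is the centralizer of the other in \(\Der_k\acl(u)\). Indeed, the two algebras commute. If \(L_i\) is a basis of \(\cL(u)\), then \(\sum h_iL_i\) commutes with \(\cR(u)\) exactly when \(\cR(u)\) kills every \(h_i\), that is, when every \(h_i\) lies in \(k\). In particular, \(\cR(u)\) determines the frame.

\begin{lemma}[The frames of a triple]\label{lem:frames}
Let \((u,v)\) linearize \((x,y,z)\). Consider the \(k\)-derivations of \(\acl(x,y)\) which preserve each of \(\acl(x)\), \(\acl(y)\) and \(\acl(z)\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item Those vanishing on \(\acl(x)\) restrict isomorphically onto \(\cL(v)\) and onto \(\cL(uv)\).
\item Those vanishing on \(\acl(y)\) restrict isomorphically onto \(\cR(u)\) and onto \(\cR(uv)\).
\item Those vanishing on \(\acl(z)\) restrict isomorphically onto \(\cL(u)\) and onto \(\cR(v)\).
\end{enumerate}
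Hence the frames of \(u\), \(v\) and \(uv\) depend only on \((x,y,z)\).
\end{lemma}

\begin{proof}
Put \(w=uv\). Every derivation satisfies
\[
 w^{-1}\delta w=\Ad(v^{-1})(u^{-1}\delta u)+v^{-1}\delta v .
\]
In the three cases this identity becomes
\[
 w^{-1}\delta w=v^{-1}\delta v,\qquad
 \delta w\,w^{-1}=\delta u\,u^{-1},\qquad
 u^{-1}\delta u=-\delta v\,v^{-1}.
\]
The two sides of each equality have coefficients in two of the fields \(\acl(x)\), \(\acl(y)\), \(\acl(z)\). Any two of these fields meet in \(k\), so the common value lies in \(\fg\).

Conversely, \(\delta u\) and \(\delta v\) can be prescribed arbitrarily, because \(u,v\) are independent and generic. In each case, every element of \(\fg\) is therefore the common value for exactly one derivation vanishing on the indicated field. By the same equalities, this derivation preserves the other two fields.
\end{proof}

We refer to these as derivations of type (a), (b) and (c) of the triple. The next lemma is a differential form of the familiar uniqueness, up to isogeny, of the group in Theorem~\ref{thm:configuration}.

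\begin{lemma}[A frame determines the coordinate]\label{lem:affine}
Let \(u\in\tG\) and \(u_1\in\tG_1\) be generic points with \(\acl(u)=\acl(u_1)\) and \(\cL(u)=\cL(u_1)\). Then \(u_1=\varphi(u)\) for an affine isomorphism \(\varphi:\tG\to\tG_1\).
\end{lemma}

\begin{proof}
Let \(Y\subset G\times G_1\) be the irreducible closed subvariety whose generic point is the image of \((u,u_1)\). It has dimension \(d=\dim G=\dim G_1\) and dominates both factors. Equality of the frames gives a linear isomorphism \(\theta:\fg\to\fg_1\) such that every left-invariant field \((\xi,\theta\xi)\) is tangent to \(Y\).

In characteristic zero, the Lie algebra of the stabilizer \(\{s:Ys=Y\}\) consists of all left-invariant fields tangent to \(Y\). So the identity component \(S\) of this stabilizer has dimension at least \(d\), and \(Y\) is a coset of \(S\). The two projections of \(S\) are then isogenies, and \(Y=(1,c)S\) for some \(c\in G_1(k)\).

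Let \(p:\widetilde S\to\tG\) and \(p_1:\widetilde S\to\tG_1\) be the induced isomorphisms. Write the generic point of \(Y\) as \((1,c)s\), and lift \(s\) to \(\tilde s\in\widetilde S\). The kernels of the covers consist of \(k\)-points, so \(u\) and \(u_1\) are left translates of \(p(\tilde s)\) and \(p_1(\tilde s)\) by \(k\)-points. Hence \(u_1\) is a left translate of \(p_1p^{-1}(u)\) by a \(k\)-point.
\end{proof}

The last lemma will control the multiplicities. Its proof uses the fact that, in characteristic zero, every connected finite \'etale Galois cover of a connected algebraic group is an isogeny for a suitable group structure \cite[Proposition~1.1]{BS}.

\begin{lemma}[Independence of three monodromies]\label{lem:covers}
Let \(u,v\in\tG\) be independent generic points, and let \(w=uv\). Then
\begin{equation}\label{eq:intersection}
 \acl(w)\cap\bigl(\acl(u)\cdot\acl(v)\bigr)=k(w).
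\end{equation}
Consequently, every automorphism of \(\acl(w)\) over \(k(w)\) extends to an automorphism of \(\Omega\) which is the identity on \(\acl(u)\) and \(\acl(v)\). The same holds with \(u,v,w\) permuted.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:intersection} is contained in the left side. Let \(h\) belong to the left side, and let \(u_0,v_0,w_0\) be the images of \(u,v,w\) in \(G\). Choose finite extensions \(K_1/k(u_0)\) and \(K_2/k(v_0)\) with \(h\in K_1K_2\). Both are \'etale over some dense open set \(U\subset G\). So \(K_1K_2\) is \'etale over \(U\times U\), and so is its subfield \(k(u_0,v_0,h)\).

Let \(Y\to G\) be the normalization of \(G\) in \(k(w_0,h)\). Its pullback along the multiplication \(G\times G\to G\) is isomorphic to \(G\times Y\). This is a normal variety with function field \(k(u_0,v_0,h)\), so it is \'etale over \(U\times U\). The multiplication \(U\times U\to G\) is smooth and surjective. Hence \(Y\to G\) is \'etale, and its Galois closure is an isogeny. Thus \(k(w_0,h)\) embeds in \(k(w)\) over \(k(w_0)\). Since \(k(w)/k(w_0)\) is normal, \(h\in k(w)\).

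The statement about automorphisms follows from \eqref{eq:intersection} by Galois theory. For the permuted statements, write \(u=wv^{-1}\) and \(v=u^{-1}w\).
\end{proof}

\section{Proof of the classification}\label{sec:proof}

Let \(*\) be a nondegenerate associative \(n\)-valued law on \(X\).

\subsection*{Step 1: every triple has a linearization}

Let \((x,y,p)\) be a triple. Choose a generic \(z\) independent of \((x,y)\), and choose \(w\in p*z\). By associativity there is \(q\in y*z\) with \(w\in x*q\). All four lines \eqref{eq:lines} are now triples of the law.

Take three of the six points which do not form a line. The only pairs lying on no line are the disjoint pairs \(\{x,z\}\), \(\{y,w\}\) and \(\{p,q\}\). So two of our three points lie on a line, and all of that line is algebraic over them. The third point lies on two other lines. These meet the first line and contain the two remaining points. Hence the algebraic closure of our three points is \(\acl(x,y,z)\), which has transcendence degree \(3d\), and the three points are independent. By Theorem~\ref{thm:configuration}, \((x,y,p)\) has a linearization.

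By Lemma~\ref{lem:frames}, each triple therefore induces a frame on the algebraic closure of each of its members.

\subsection*{Step 2: all triples induce the same frame}

Let \((x,y,p)\) and \((p,z,w)\) be any two triples sharing the point \(p\). Move the second by an automorphism of \(\Omega\) over \(\acl(p)\), so that \(z\) becomes independent of \((x,y)\). This does not change the frame it induces on \(\acl(p)\). Choose \(q\) as in Step~1.

Let \(\delta\) be a derivation of type (c) of the triple \((y,z,q)\). Extend it to \(\acl(x,y,z)\) by letting it vanish on \(\acl(x)\). It kills \(x\) and \(q\), hence also \(w\). It preserves \(\acl(y)\) and \(\acl(z)\). It therefore preserves
\[
 \acl(x,y)\cap\acl(z,w)=\acl(p,x)\cap\acl(p,z)=\acl(p),
\]
where the last equality holds because \(p,x,z\) are independent.

Thus \(\delta\) is of type (a) for \((x,y,p)\) and of type (c) for \((p,z,w)\). Its restriction to \(\acl(p)\) belongs to the frames of both triples. By Lemma~\ref{lem:frames}, this restriction determines \(\delta\) on \(\acl(y)\), and so determines \(\delta\). The restrictions thus form a \(d\)-dimensional space, and the two frames are equal.

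The mirror argument applies to any two triples \((y,z,q)\) and \((x,q,w)\). Make \(x\) independent of \((y,z)\), and use associativity to find \(p\). Take a derivation of type (c) of \((x,y,p)\), extended by zero on \(\acl(z)\). It kills \(w\) and preserves \(\acl(y,z)\cap\acl(x,w)=\acl(q)\). So it is of type (b) for \((y,z,q)\) and of type (c) for \((x,q,w)\). The two triples induce the same algebra \(\cR\) on \(\acl(q)\). Passing to centralizers, we see that they induce the same frame.

All generic points of \(X\) are conjugate, so each occurs in each of the three positions of some triple. We conclude that every generic \(x\) carries a single frame \(\cL_x\subset\Der_k\acl(x)\), induced by all triples containing \(x\). By construction,
\begin{equation}\label{eq:equivariance}
 \cL_{\sigma x}=\sigma\cL_x\sigma^{-1}\qquad\bigl(\sigma\in\Aut(\Omega/k)\bigr).
\end{equation}
By Lemma~\ref{lem:affine}, the groups in all linearizations of all triples are isogenous. Let \(\tG\) be their common universal isogeny cover.

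\subsection*{Step 3: the monodromy is affine and defines the quotient}

Fix a generic \(x\) and a generic \(u\in\tG\) with \(\acl(u)=\acl(x)\) and \(\cL(u)=\cL_x\). If \(\sigma\in\Gal(\acl(x)/k(x))\), then \(\cL(\sigma u)=\cL_x\) by \eqref{eq:equivariance}. By Lemma~\ref{lem:affine},
\[
 \sigma u=f_\sigma(u)
\]
for a unique affine transformation \(f_\sigma\) of \(\tG\). These transformations form a group \(\Phi\). In particular \(k(u)\) is stable under every \(\sigma\). It is therefore Galois over
\[
 K_0=k(u)\cap k(x),
\]
and its automorphisms over \(K_0\) are the substitutions \(u\mapsto f(u)\) with \(f\in\Phi\).

The field \(K_0\) is finitely generated over \(k\), being a subfield of \(k(x)\). Hence \(K_0\subset k(u_{G'})\) for some level \(G'\) of the inverse system, and this extension is finite. So the translations by the kernel of \(\tG\to G'\) form an open subgroup of \(\Phi\). Let \(N\) be the intersection of its conjugates in \(\Phi\). It is an open subgroup of that kernel, and is therefore the kernel of \(\tG\to G\) for some level \(G\).

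We fix this \(G\). Since \(\Phi\) normalizes \(N\), the finite group \(F=\Phi/N\) acts faithfully on \(G\) by affine transformations, and \(K_0=k(G)^F\). The inclusion \(K_0\subset k(x)\) defines a dominant rational map
\[
 \pi:X\dashrightarrow G/F
\]
of some finite degree \(e\).

We write \(\ol u\) also for the image in \(G/F\) of a point of \(\tG\); the fibres of this map are the \(\Phi\)-orbits. Call \(u\in\tG\) a \emph{lift} of a generic point \(x\) if \(\ol u=\pi(x)\). By conjugacy of generic points, every lift of every generic point satisfies
\begin{equation}\label{eq:lift}
 \cL(u)=\cL_x,\qquad k(u)\cap k(x)=k(\pi(x)),
\end{equation}
and \(k(u)\) is Galois over \(k(\pi(x))\).

\subsection*{Step 4: multiplicities are constant on the fibres}

Let \((x,y,z)\) be a triple with a linearization \((u',v')\) in \(\tG\), and let \(u,v,w\) be lifts of \(x,y,z\). By \eqref{eq:lift} and Lemma~\ref{lem:affine}, the points \(u'\), \(v'\), \(u'v'\) are affine transforms of \(u\), \(v\), \(w\). Hence
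\begin{equation}\label{eq:branch}
 w=m(u,v)
\end{equation}
for an affine operation \(m\). Moreover \(k(u')=k(u)\), \(k(v')=k(v)\) and \(k(u'v')=k(w)\).

Let \(z'\in\pi^{-1}[\pi(z)]\). It is conjugate to \(z\) over \(k(\pi(z))\). By Step~3, the fields \(k(w)\) and \(k(z)\) are linearly disjoint over \(k(\pi(z))\). So \(z'\) is conjugate to \(z\) over \(k(w)\) as well. Lemma~\ref{lem:covers}, applied to \((u',v')\), gives an automorphism of \(\Omega\) which fixes \(x\) and \(y\) and sends \(z\) to \(z'\). Thus \(z'\) occurs in \(x*y\) with the same multiplicity as \(z\).

The permuted forms of Lemma~\ref{lem:covers} show in the same way that the multiplicity does not change when \(x\) or \(y\) is moved within its fibre. So the multiplicity of \(z\) in \(x*y\) is a function of \(\pi(x),\pi(y),\pi(z)\). This function is \(\Aut(\Omega/k)\)-invariant, and it defines a nondegenerate law \(\circ\) on \(G/F\) whose pullback is \(*\). In particular \(e\mid n\), the law \(\circ\) is \((n/e)\)-valued, and it is associative.

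By \eqref{eq:branch} there are affine operations \(m_1,\dots,m_{n/e}\) with
\begin{equation}\label{eq:list}
 \ol u\circ\ol v=\bigl[\,\ol{m_j(u,v)}\ \big|\ j=1,\dots,n/e\,\bigr]
\end{equation}
for one independent generic pair in \(\tG\), and hence for all such pairs. The finitely many automorphisms of \(\tG\) occurring in the \(m_j\), followed by \(\tG\to G\), factor through a common level \(G'\). This gives \eqref{eq:affine-law}.

Finally, any presentation with properties (i) and (ii) linearizes the triples of \(*\) by its group. By Step~2 that group is unique up to isogeny. Theorem~\ref{thm:structure} is proved. \qed

\subsection*{Step 5: the linear parts form finite groups}

Call \(\alpha\) and \(\beta\) in \eqref{eq:operation} the \emph{left} and \emph{right parts} of \(m\). They are characterized by
\[
 m(gu,v)=\alpha(g)\,m(u,v),\qquad m(u,vg)=m(u,v)\,\beta(g).
\]
For \(f\in\Phi\) define \(\alpha_f\) and \(\beta_f\) by \(f(gu)=\alpha_f(g)f(u)\) and \(f(ug)=f(u)\beta_f(g)\). The maps \(f\mapsto\alpha_f\) and \(f\mapsto\beta_f\) are homomorphisms, trivial on \(N\). Denote their finite images by \(A_0\) and \(B_0\).

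Let \(\cM\) be the set of affine operations \(m\) such that \(\ol{m(u,v)}\in\ol u\circ\ol v\) for independent generic \(u,v\). By \eqref{eq:list}, it consists of the operations \(f\,m_j\) with \(f\in\Phi\). It is stable under the substitutions
\begin{equation}\label{eq:substitution}
 m(u,v)\longmapsto f_0\bigl(m(f_1u,f_2v)\bigr),\qquad f_0,f_1,f_2\in\Phi,
\end{equation}
which replace \((\alpha,\beta)\) by \((\alpha_{f_0}\alpha\alpha_{f_1},\ \beta_{f_0}\beta\beta_{f_2})\). Let \(A_1\) and \(B_1\) be the sets of left and of right parts of the members of \(\cM\). Both are finite.

If \(m,m'\in\cM\), then associativity gives \(m'',m'''\in\cM\) with
\[
 m\bigl(m'(u,v),w\bigr)=m''\bigl(u,m'''(v,w)\bigr)
\]
for independent generic \(u,v,w\), and hence identically. Replacing \(u\) by \(gu\) shows that the left parts satisfy \(\alpha\alpha'=\alpha''\). So \(A_1\) is a nonempty finite subset of \(\Aut\tG\) closed under multiplication. It is therefore a group, and it contains \(A_0\). Symmetrically, \(B_1\) is a finite group containing \(B_0\).

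\subsection*{Step 6: an irreducible law is a product of orbits}

Suppose that \(*\) is irreducible. Then so is \(\circ\). An automorphism of \(\Omega\) over \(k(\ol u,\ol v)\) sends \((u,v)\) to \((f_1u,f_2v)\) with \(f_1,f_2\in\Phi\), and every such pair arises. Hence \(\cM\) is a single orbit of the substitutions \eqref{eq:substitution}. The group \(A_1\) is then a single double coset of \(A_0\), so \(A_1=A_0\). Likewise \(B_1=B_0\).

A suitable choice of \(f_1\) and \(f_2\) now makes both parts trivial. So \(\cM\) contains an operation \(m(u,v)=ucv\). Pass to the coordinate \(uc\). This conjugates \(F\) by a right translation and turns \(m\) into the product \(uv\).

The values of \(\ol u\circ\ol v\) are now the conjugates of \(\ol{uv}\) over \(k(\ol u,\ol v)\), namely the points \(\ol{f(u)g(v)}\) with \(f,g\in F\). Being conjugate, they all have the same multiplicity in \(\circ\), and they all have the same multiplicity in \eqref{eq:orbit}. The two laws are therefore proportional, and so are their pullbacks.

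The converse follows from Proposition~\ref{prop:orbit} with \(C=[1]\), because pullback and proportionality preserve associativity. Theorem~\ref{thm:irreducible} is proved. \qed

\section{Tensor products over PI Hopf algebras}\label{sec:hopf}

Let \(H\), \(Z\) and \(n\) be as in Theorem~\ref{thm:hopf}. We recall some standard facts \cite[Chapter~13]{MR}. The centre \(Z\) is a domain, and \(H\) is torsion-free over it. There is \(0\ne s\in Z\) such that \(H[1/s]\) is an Azumaya algebra of rank \(n^2\) over the finitely generated algebra \(Z[1/s]\).

Put \(X=\Spec Z[1/s]\). It has positive dimension, since otherwise \(H\) would be a matrix algebra with a counit. Each \(x\in X(\Omega)\) is the central character of a unique simple module \(V_x\) over \(H\otimes\Omega\), of dimension \(n\). These are all the finite-dimensional simple modules on which \(s\) acts invertibly.

The antipode of a Hopf algebra is bijective whenever the algebra has an Artinian classical ring of quotients \cite[Theorem~A]{Sk}. By Posner's theorem this applies to \(H\).

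\begin{proof}[Proof of Theorem~\ref{thm:hopf}]
Let \(x,y\) be independent generic points. Put \(k'=\acl(y)\), \(H'=H\otimes k'\) and \(Z'=Z\otimes k'\). The ring \(Z'\) is a domain, \(H'\) is torsion-free over it, and \(V_y\) is defined over \(k'\).

With the diagonal action, \(H'\otimes_{k'}V_y\) is a free \(H'\)-module. Indeed, the map \(h\otimes v\mapsto\sum h_{(1)}\otimes h_{(2)}v\) is an isomorphism onto it from the module on which \(H'\) acts through the first factor alone. So every nonzero \(f\in Z'\) acts injectively on it.

This action commutes with multiplication of the first factor by \(Z'\). After localizing that factor to \(\Frac Z'\), we get an injective, hence bijective, operator on a finite-dimensional space. Extending scalars along the embedding \(x:\Frac Z'\to\Omega\) gives the module \((V_x\otimes V_y)^{\oplus n}\). Thus every nonzero \(f\in Z'\) acts invertibly on each composition factor of \(V_x\otimes V_y\). Each factor is therefore a module \(V_z\) with \(z\) generic over \(\acl(y)\).

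The same argument with \(V_x\otimes H\), which is free because the antipode is bijective, shows that \(z\) is generic over \(\acl(x)\). There are \(n^2/n=n\) factors, and they depend equivariantly on \((x,y)\). So they define a nondegenerate \(n\)-valued law. It is associative because the tensor product is associative and exact. Theorem~\ref{thm:structure} gives \(G\), \(F\) and \(\pi\), and \([\Frac Z:k(G)^F]=e\) divides \(n\).

It remains to prove linearity and integrality. Let \((x,y,z)\) be a triple, linearized by \(u,v\in\tG\) with images \(u_0,v_0\) in \(G\). For \(f\in Z\), the scalar \(f(z)\) is an eigenvalue of \(\Delta(f)\) on \(V_x\otimes V_y\). It is thus a root of the reduced characteristic polynomial of \(\Delta(f)\) in \(H[1/s]\otimes H[1/s]\), whose coefficients are regular on \(X\times X\).

Choose a dense affine open set \(U\subset G\) such that the coordinates of \(x\) and of \(y\) are integral over \(k[U]\), evaluated at \(u_0\) and at \(v_0\) respectively. Then \(f(z)\) is integral over the normal ring \(k[U\times U]\). Its minimal polynomial over \(k(u_0v_0)\) remains irreducible over \(k(u_0,v_0)\), since \(u_0\) is generic over \(\acl(u_0v_0)\). So the coefficients of this polynomial are rational functions on \(G\) which become regular under the smooth surjective multiplication map \(U\times U\to G\). They are therefore regular on \(G\).

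Thus \(Z\), evaluated at \(z\), is integral over \(k[G]=\Gamma(G,\mathcal O_G)\), evaluated at \(u_0v_0\). In particular \(k[G]\) has transcendence degree \(\dim G\). The group \(\Spec k[G]\) is the quotient of \(G\) by a connected subgroup \cite[Theorem~1]{Br}, so \(G\) is linear.

Finally, a lift of \(z\) is an affine transform of \(uv\). The ring \(k[\tG]=\bigcup k[G']\) is stable under affine transformations and integral over \(k[G]^F\). Hence \(Z\) is integral over the subring \(k[G]^F\subset\Frac Z\).
\end{proof}

\section{On reducible laws}\label{sec:reducible}

Step~5 attaches to every nondegenerate associative law two pairs of finite groups, \(A_0\subset A_1\) and \(B_0\subset B_1\). The smaller groups come from the monodromy, and the larger ones from all the branches. When they coincide, the law can still be written down completely.

\begin{proposition}\label{prop:sandwich}
If \(A_1=A_0\) and \(B_1=B_0\), then the law \(\circ\) of Theorem~\ref{thm:structure} is proportional to a law \eqref{eq:sandwich}.
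\end{proposition}

\begin{proof}
As in Step~6, each orbit of \eqref{eq:substitution} in \(\cM\) contains an operation \(ucv\). So each conjugacy class of values of \(\ol u\circ\ol v\) is the set \(\{\ol{f(u)\,c\,g(v)}\}\) for some \(c\in G(k)\). Multiplicities are constant on conjugacy classes. Hence \(\circ\) is a positive rational combination of laws \eqref{eq:sandwich} with a one-element multiset \(C\). Clearing denominators gives the result.
\end{proof}

When the groups differ, arbitrary associative algebras appear, already on the line. Let \(R\) be the rational group algebra of the additive group of \(k\); it is a domain. The group \(\mu_m\) of \(m\)-th roots of unity acts faithfully on \(R\) by scaling the elements of \(k\). Put \(L=\Frac R\) and \(L_0=L^{\mu_m}\).

Consider a law on \(\mathbb A^1\) whose branches have the form \(ax+by+c\) with \(a,b\in\mu_m\). Let \(W_{a,b}\in R\) be the formal sum of the constants \(c\) that occur for given \(a,b\), with multiplicities. The bilinear extension of the law to \(R\) is
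\begin{equation}\label{eq:star}
 r\star s=\sum_{a,b\in\mu_m}W_{a,b}\;a(r)\,b(s).
\end{equation}
The same formula defines an \(L_0\)-bilinear product on \(L\). The law is associative if and only if this product is.

\begin{proposition}[Every algebra occurs]\label{prop:wild}
Let \(E\) be an associative \(\mathbb Q\)-algebra of dimension \(m-1\). There is a nondegenerate associative law on \(\mathbb A^1\), with branches \(ax+by+c\) and \(a,b\in\mu_m\), such that
\[
 (L,\star)\cong L_0\times(L_0\otimes_{\mathbb Q}E).
\]
\end{proposition}

\begin{proof}
Let \(\Tr:L\to L_0\) be the trace, so that \(L=L_0\oplus\ker\Tr\). Identify \(\ker\Tr\) with the algebra \(L_0\otimes E\), and extend its product by zero on \(L_0\). Since \(L/L_0\) is Galois, every \(L_0\)-bilinear product on \(L\) has the form \eqref{eq:star} with \(W_{a,b}\in L\).

Multiplying the product by an element of \(L_0^\times\) gives an isomorphic algebra. We may therefore assume that all \(W_{a,b}\) lie in \(R\) and have integer coefficients. Choose a nonzero \(\mu_m\)-invariant \(\Lambda\in R\) such that every \(W_{a,b}+\Lambda\) has nonnegative integer coefficients. These sums define a law, which is clearly nondegenerate.

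Its product differs from the previous one by \(\Lambda\Tr(r)\Tr(s)\). This term takes values in \(L_0\), and it vanishes if \(r\) or \(s\) lies in \(\ker\Tr\). So the new algebra is the direct product of \(L_0\) and \(L_0\otimes E\), and the law is associative.
\end{proof}

\end{document}
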